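\documentclass[12pt,reqno]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{known}{Theorem (Chen--Fu--Lin--Qiu)}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{problem}{Problem}

\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathscr F}
\newcommand{\RC}{\mathrm{RC}}
\newcommand{\one}{\mathbf 1}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\re}{\operatorname{Re}}
\numberwithin{equation}{section}

\begin{document}
\title{Optimal Fourier decay in Dvoretzky random coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the optimal Fourier decay of measures and distributions supported on the uncovered set of a Dvoretzky random covering, whenever this set has dimension less than one. We also show that the set supports a Rajchman measure exactly when the tail of Shepp's series is $o(1/\log n)$, which solves two problems of Chen, Fu, Lin and Qiu.
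\end{abstract}

\maketitle

\section{Introduction}

Chen, Fu, Lin and Qiu \cite{CFLQ25} proved that the uncovered set of a Dvoretzky random covering is a Salem set. Their theorem locates the best Fourier decay on this set up to factors $n^{o(1)}$, and gives no decay in the critical case of dimension zero. Here we determine the best decay up to a constant factor whenever the dimension is less than one, the critical case included. The upper estimate comes from an \emph{exponential martingale}. The lower estimate, which holds simultaneously for all distributions supported on the set, comes from \emph{random Riesz products}.

\subsection{Dvoretzky random coverings}
Let $\ell=(\ell_k)_{k\ge1}$ be a non-increasing sequence in $(0,1)$ whose partial sums $s_k=\ell_1+\dots+\ell_k$ tend to infinity. Let $\omega_1,\omega_2,\dots$ be independent uniform points of $\T=\mathbb R/\Z$, and put
\[
I_k=(\omega_k,\omega_k+\ell_k),\qquad K_\ell=\T\setminus\limsup_k I_k .
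\]
Dvoretzky \cite{Dvo56} asked when the \emph{uncovered set} $K_\ell$ is empty. Shepp \cite{She72} showed that it is almost surely non-empty if
\begin{equation}\label{S}
\sum_{k=1}^\infty k^{-2}e^{s_k}<\infty,
\end{equation}
and almost surely empty otherwise. See \cite{Kah85} for the classical theory and \cite{AM26,Zho26} for recent extensions.

Under \eqref{S}, Kahane \cite{Kah85} found that $K_\ell$ has Hausdorff dimension $1-D_\ell$, where
\[
D_\ell=\limsup_{k\to\infty}\frac{s_k}{\log k}\in[0,1].
\]
The set carries a natural multiplicative chaos measure $\mu_\RC$, recalled in \S\ref{sec-chaos}.

\begin{known}
Under \eqref{S}, almost surely $|\widehat{\mu_\RC}(n)|^2=O(n^{-\tau})$ for every $\tau<1-D_\ell$, and $K_\ell$ is a Salem set.
\end{known}

A measure is \emph{Rajchman} if its Fourier coefficients tend to zero. For $D_\ell=1$, Problems~1 and~2 of \cite{CFLQ25} ask when $K_\ell$ supports a non-zero Rajchman measure, and when $\mu_\RC$ is Rajchman.

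\subsection{Main results}
All our results are expressed through the tail of Shepp's series,
\[
T_n=\sum_{k\ge n}k^{-2}e^{s_k}.
\]
We say that a set \emph{supports} a measure or a distribution if it contains its closed support.

\begin{theorem}\label{thm-upper}
Assume \eqref{S}. Then almost surely
\begin{equation}\label{eq-upper}
|\widehat{\mu_\RC}(n)|^2=O(T_n\log n)\qquad(n\to+\infty),
\end{equation}
and almost surely $K_\ell$ supports a probability measure satisfying the same estimate.
\end{theorem}

Since $T_n\le n^{D_\ell-1+o(1)}$, this contains the theorem of Chen, Fu, Lin and Qiu. To state its optimality, define $w:\Z\to(0,\infty)$ by $w(n)=1$ for $|n|\le1$ and, for $|n|\ge2$,
\[
w(n)=\begin{cases}(T_{|n|}\log|n|)^{1/2}&\text{if }\lim_{k\to\infty}T_k\log k=0,\\ 1&\text{otherwise.}\end{cases}
\]
By Theorem~\ref{thm-upper}, $K_\ell$ supports a probability measure with Fourier coefficients $O(w(n))$. Our main result says that nothing supported on $K_\ell$ does better.

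\begin{theorem}\label{thm-lower}
Assume \eqref{S} and $D_\ell>0$. Then, almost surely, every non-zero distribution $\nu$ supported on $K_\ell$ satisfies
\[
\limsup_{|n|\to\infty}\frac{|\widehat\nu(n)|}{w(n)}>0 .
\]
\end{theorem}

For $\ell_k=\alpha/k$ with $0<\alpha<1$, the optimal decay is therefore $n^{-(1-\alpha)/2}\sqrt{\log n}$. No choice of measure supported on $K_\ell$ removes or reduces the logarithm.

The two theorems solve both problems of \cite{CFLQ25}. Recall that $E\subset\T$ is a \emph{set of uniqueness} if the zero series is the only trigonometric series converging to $0$ off $E$.

\begin{theorem}\label{thm-dich}
Assume \eqref{S}.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $T_n\log n\to0$, then almost surely $\mu_\RC$ is Rajchman and $K_\ell$ supports a Rajchman probability measure.
\item Otherwise, almost surely $K_\ell$ is a set of uniqueness and is null for every Rajchman measure. In particular, $\mu_\RC$ is almost surely not Rajchman on the event $\{\mu_\RC\ne0\}$, which has positive probability.
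\end{enumerate}
\end{theorem}

For example, suppose that for large $k$
\begin{equation}\label{eq-example}
\ell_k=\frac1k-\frac{\kappa}{k\log k},\qquad\text{so that}\quad e^{s_k}\asymp\frac{k}{(\log k)^{\kappa}} .
\end{equation}
For $\kappa\le1$ the circle is covered. For $1<\kappa\le2$ the uncovered set is a non-empty set of uniqueness. For $\kappa>2$ it supports Rajchman measures, and the optimal decay is $(\log n)^{1-\kappa/2}$.

\subsection{Proof sketch and new ingredients}
\subsubsection{The upper estimate}
As the lengths are non-increasing, each new arc removes a single interval from the set left by its predecessors. Each martingale difference of the $n$-th Fourier coefficient is thus, up to centring and normalization, the integral of a character over one interval. We show that these intervals almost surely have uniform exponential moments at scale $1/k$. An exponential supermartingale in the style of Freedman \cite{Fre75} then gives \eqref{eq-upper}.

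Estimates of this shape for stable subordinators go back to Kahane and Mandelbrot \cite{KM65}. Martingale concentration was applied to the Fourier decay of spatially independent martingales by Shmerkin and Suomala \cite{SS18}.

\subsubsection{The lower estimate}
At scale $1/M$, a compact piece of $K_\ell$ consists of about $1/T_M$ cells. Cauchy--Schwarz and this count give only the barrier $\sqrt{T_M}$. To gain the factor $\sqrt{\log M}$, we divide the circle into windows and translate the contents of the windows independently. A Riesz product in these translations yields a function which is nearly $1$ on the set, and whose Fourier coefficients have a weighted $\ell^1$-norm smaller by $\sqrt{\log M}$ than the Cauchy--Schwarz bound. The interpolation error has a large $L^2$-norm on the circle, but a small one on the set, because the set is sparse in each window. The few windows containing too many cells are removed by Dirichlet's approximation theorem.

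Several of the tools are classical. Interpolation by Riesz products comes from the theory of Sidon sets \cite[\S5.7]{Rud62}. The use of Dirichlet's theorem for sets covered by $O(\log M)$ intervals of length $1/M$ is due to Salem and Kahane \cite{Kah69}; see also \cite{IKMRY26}. The comparison with Poisson coverings and the stopping-time argument follow ideas from \cite{Man72,Jan83,FFS85,Kah90}.

\subsection{Further discussions and remarks}
The Rajchman property of critical Gaussian multiplicative chaos was established in \cite{CCFG26}. Theorem~\ref{thm-dich} shows that for critical coverings both behaviours occur.

\begin{remark}
Tan \cite[Corollary~1.2]{Tan25} proved that $\mu_\RC$ is Rajchman under two hypotheses. The first is
\begin{equation}\label{eq-Tan}
\sum_k(\ell_k-\ell_{k+1})e^{s_k}<\infty .
\end{equation}
The second is that $K(t_1)\cdots K(t_d)K(-t_1-\dots-t_d)$ is integrable on $\T^d$ for some $d$, where $K(t)=\exp\sum_j(\ell_j-|t|)_+$. Since $K(t)\ge e^{s_k-1}$ for $|t|\le1/k$, the second hypothesis forces $D_\ell\le d/(d+1)$.

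In \cite[\S1.4]{CFLQ25} Tan's result is quoted with \eqref{eq-Tan} alone. That condition is not sufficient, since \eqref{eq-example} satisfies it for $1<\kappa\le2$.
\end{remark}

\begin{remark}\label{rem-zero}
The hypothesis $D_\ell>0$ cannot be dropped from Theorem~\ref{thm-lower}. If $\ell_k=1/((k+2)\log(k+2))$, then $w(n)^2\asymp(\log n)^2/n$, while $|\widehat{\mu_\RC}(n)|^2=O((\log n)/n)$ almost surely. See Appendix~\ref{app-zero}.
\end{remark}

We leave two questions open.

\begin{problem}
Find the optimal decay on $K_\ell$ when $D_\ell=0$.
\end{problem}

\begin{problem}
When $T_n\log n\to0$, does Theorem~\ref{thm-lower} extend to measures which give full mass to $K_\ell$ but whose closed support is not contained in it?
\end{problem}

\noindent\emph{Notation.} We write $|A|$ for Lebesgue measure and set $s_0=0$. The constants implied by $\lesssim$ and $\asymp$ are deterministic and may depend on $\ell$.

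\section{The multiplicative chaos measures and the tail of Shepp's series}\label{sec-chaos}

From now on \eqref{S} is assumed. Put $\F_k=\sigma(\omega_1,\dots,\omega_k)$ and
\[
F_k=\T\setminus\bigcup_{j\le k}I_j,\qquad P_k=\prod_{j\le k}(1-\ell_j)^{-1},\qquad d\mu_k=P_k\one_{F_k}\,dt .
\]
Thus $\mu_0$ is Lebesgue measure, and $P_k-P_{k-1}=P_k\ell_k$. Kahane \cite{Kah87} proved that the martingale $(\mu_k)$ almost surely converges weakly to a measure $\mu_\RC$, and that $\E\mu_\RC(\T)=1$ under \eqref{S}.

The same construction with the arcs $(I_k)_{k\ge m}$ gives a measure $\mu_\RC^{\geqslant m}$ supported on the compact set
\[
C_m=\T\setminus\bigcup_{k\ge m}I_k .
\]
Note that $K_\ell=\bigcup_mC_m$. By \cite[Lemma~2.1]{CFLQ25}, an application of the zero-one law, almost surely $\mu_\RC^{\geqslant m}\ne0$ for some $m$.

\begin{lemma}\label{lem-basic}
The following statements hold.
\begin{enumerate}[label=\textup{(\roman*)}]
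\item $e^{s_n}/n\le T_n\le3T_{2n}$.
\item $k\ell_k\le s_k\le\log k$ for large $k$, and $P_k\asymp e^{s_k}$.
\item $\limsup_n\log T_n/\log n=D_\ell-1$.
\item $\sum_{k>n}P_k\ell_k/k\lesssim T_n$.
\item The class of distributions with $\widehat\nu(n)=o(w(n))$ is stable under multiplication by $C^\infty$ functions.
\end{enumerate}
\end{lemma}

\begin{proof}
The first inequality in (i) follows from $\sum_{k\ge n}k^{-2}\ge1/n$. The second follows from $T_n-T_{2n}\le e^{s_{2n}}/n\le2T_{2n}$.

Since $T_k\to0$, (i) gives $s_k\le\log k$ for large $k$. By monotonicity $k\ell_k\le s_k$. Hence $\sum\ell_k^2<\infty$, and (ii) follows.

In (iii), the inequality $\ge$ comes from (i). The inequality $\le$ is trivial if $D_\ell=1$, and follows from $e^{s_k}\le k^{D_\ell+o(1)}$ otherwise.

Summation by parts gives $\sum_{k>n}(P_k-P_{k-1})/k\le\sum_{k>n}P_k/k^2$, which proves (iv).

Finally, (i) implies $w(n-k)\lesssim(1+|k|)^2w(n)$, so (v) follows by dominated convergence.
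\end{proof}

\section{Proof of Theorem~\ref{thm-upper}}\label{sec-upper}

\subsection{The interval removed by one arc}
For $x\ge0$ let
\[
F_k(x)=\{t:[t,t+x]\subset F_k\}=\T\setminus\bigcup_{j\le k}(\omega_j-x,\omega_j+\ell_j).
\]
This is the set left uncovered when every arc is lengthened by $x$.

\begin{lemma}\label{lem-interval}
The set $J_k=I_k\cap F_{k-1}$ is an interval, possibly empty. If $f\in C^2[0,\infty)$ is convex and $f(0)=f'(0)=0$, then
\[
\E\big[f(|J_k|)\mid\F_{k-1}\big]\le\ell_k\int_0^{\ell_k}f''(y)\,|F_{k-1}(y)|\,dy .
\]
\end{lemma}

\begin{proof}
If an earlier arc separated two points of $J_k$ inside $I_k$, it would lie between them and so be shorter than $I_k$. This is impossible, so $J_k$ is an interval.

Consequently $(|J_k|-y)_+$ is the measure of $\{t\in F_{k-1}(y):[t,t+y]\subset I_k\}$. Its conditional expectation is $(\ell_k-y)_+|F_{k-1}(y)|$. Now use $f(u)=\int_0^\infty f''(y)(u-y)_+\,dy$.
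\end{proof}

\begin{proposition}\label{prop-Z}
Put $\Gamma_k=kP_k\int_0^{\ell_k}e^{kx/8}|F_k(x)|\,dx$. Then almost surely
\[
Z:=\sup_{k\ge0}\mu_k(\T)+\sup_{k\ge1}\Gamma_k<\infty .
\]
\end{proposition}

\begin{proof}
The variable $Z_0=\sup_k\mu_k(\T)$ is finite, because $\mu_k(\T)$ is a non-negative martingale.

Let $N$ be large and $0<x\le x_N:=2(\log N)/N$. Put
\[
P_j(x)=\prod_{i\le j}(1-\ell_i-x)^{-1},\qquad Y_j(x)=P_j(x)|F_j(x)| .
\]
By Lemma~\ref{lem-basic}(ii), uniformly for $j\le N$,
\begin{equation}\label{eq-Px}
P_j(x)=P_j\exp\big(jx+O(xs_j+jx^2)\big)\asymp P_je^{jx}.
\end{equation}
Let $m=\min(N,\lfloor1/x\rfloor)$. For $j\le m$, \eqref{eq-Px} gives $Y_j(x)\lesssim Z_0$. Hence, for all $k\le N$,
\[
Y_k(x)\lesssim Z_0+R_N(x),\qquad R_N(x):=\max_{m\le j\le N}|Y_j(x)-Y_m(x)| .
\]

Let $J_j(x)=(\omega_j-x,\omega_j+\ell_j)\cap F_{j-1}(x)$. The sequence $(Y_j(x))_j$ is a martingale, whose $j$-th difference is $-P_j(x)|J_j(x)|$ minus its conditional mean. We apply Lemma~\ref{lem-interval} to the lengthened arcs with $f(u)=u^2$. Since $\E|F_{j-1}(x+y)|\le e^{-(j-1)y}/P_{j-1}(x)$, we get
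\[
\E|J_j(x)|^2\le\frac{2(\ell_j+x)}{(j-1)P_{j-1}(x)}\le\frac{4x(\ell_j+x)}{P_{j-1}(x)}\qquad(m<j\le N).
\]
Doob's inequality and the identity $P_j(x)(\ell_j+x)=P_j(x)-P_{j-1}(x)$ then yield
\begin{equation}\label{eq-R}
\E R_N(x)^2\lesssim x\sum_{j\le N}P_j(x)(\ell_j+x)\lesssim xP_Ne^{Nx}.
\end{equation}

If $3N/4\le k\le N$, then $\ell_k\le x_N$. So by \eqref{eq-Px},
\[
\Gamma_k\lesssim N\int_0^{x_N}e^{-7kx/8}Y_k(x)\,dx\lesssim Z_0+R_N,
\]
where $R_N:=N\int_0^{x_N}e^{-21Nx/32}R_N(x)\,dx$. Since $21/32>1/2$, Minkowski's inequality and \eqref{eq-R} give $\E R_N^2\lesssim P_N/N$.

Take $N_i=\lceil(5/4)^i\rceil$. For large $i$ we have $P_{N_i}/N_i\lesssim T_{N_i}-T_{N_{i+1}}$, which is summable. Thus $R_{N_i}\to0$ almost surely. The intervals $[3N_i/4,N_i]$ cover all large integers, so the proof is complete.
\end{proof}

\subsection{The exponential martingale}
Fix $n\ge2$ and put $\xi_k=P_k\int_{J_k}e^{-2\pi int}\,dt$. Since $J_k$ is an interval,
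\begin{equation}\label{eq-xi}
|\xi_k|\le P_k\min(|J_k|,1/n).
\end{equation}
Moreover $\widehat{\mu_k}(n)-\widehat{\mu_{k-1}}(n)=\E[\xi_k\mid\F_{k-1}]-\xi_k$.

Let $f(u)=e^u-1-u$. Every bounded real random variable $X$ satisfies $\E e^{X-\E X}\le\exp\E f(|X|)$. Therefore, for $\lambda>0$ and $z\in\{\pm1,\pm i\}$,
\[
\exp\Big(\lambda\re\big(z\widehat{\mu_k}(n)\big)-\sum_{j\le k}\E\big[f(\lambda|\xi_j|)\mid\F_{j-1}\big]\Big),\qquad k\ge0,
\]
is a supermartingale starting at $1$. Write $V_n=\sum_{k\ge1}\E[f(\lambda|\xi_k|)\mid\F_{k-1}]$. Fatou's lemma and Markov's inequality give
\begin{equation}\label{eq-tail}
\PP\big(\lambda|\widehat{\mu_\RC}(n)|>2V_n+4\log n\big)\le4n^{-2}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm-upper}]
Let $c_0>0$ be a small constant depending only on $\ell$. For those $n$ with $T_n\log n>c_0$, the trivial bound $|\widehat{\mu_\RC}(n)|\le Z$ suffices. For the others, choose $\lambda=(\log n/T_n)^{1/2}$, so that $\lambda T_n\le\sqrt{c_0}$.

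If $k\le n$, then $\lambda|\xi_k|\le\lambda P_n/n\lesssim\lambda T_n$. Hence $\lambda|\xi_k|\le1$ when $c_0$ is small. Using $f(u)\le u^2$ on $[0,1]$ and \eqref{eq-xi}, we obtain
\[
\E\big[f(\lambda|\xi_k|)\mid\F_{k-1}\big]\le\frac{\lambda^2P_k^2}{n}\,\ell_k|F_{k-1}|\lesssim Z\lambda^2\,\frac{P_k\ell_k}{n}.
\]

If $k>n$, then $\lambda P_k\lesssim\lambda kT_n$. Hence $\lambda P_k\le(k-1)/8$ when $c_0$ is small. Lemma~\ref{lem-interval}, applied to $u\mapsto f(\lambda P_ku)$, gives
\[
\E\big[f(\lambda|\xi_k|)\mid\F_{k-1}\big]\le\ell_k\lambda^2P_k^2\,\frac{\Gamma_{k-1}}{(k-1)P_{k-1}}\lesssim Z\lambda^2\,\frac{P_k\ell_k}{k}.
\]

Summing and using Lemma~\ref{lem-basic}(i) and (iv), we find $V_n\lesssim Z\lambda^2T_n=Z\log n$. Now \eqref{eq-upper} follows from \eqref{eq-tail}, the Borel--Cantelli lemma and Proposition~\ref{prop-Z}.

Deleting finitely many lengths changes $T_n$ by a bounded factor. So every $\mu_\RC^{\geqslant m}$ also satisfies \eqref{eq-upper}. Almost surely one of these measures is non-zero, and we normalize it.
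\end{proof}

\section{Proof of Theorem~\ref{thm-lower}}

Throughout this section $D_\ell>0$. We enlarge the probability space by independent random variables when needed.

\subsection{Comparison with a Poisson covering}
Let $y_1<y_2<\cdots$ be a Poisson process of rate one, independent of $(\omega_j)$. Then $\Pi=\{(\omega_j,y_j)\}$ is a Poisson process on $\T\times(0,\infty)$ with Lebesgue intensity. For a measurable $a:(0,\infty)\to[0,1)$, put
\[
G(\Pi,a)=\T\setminus\bigcup_{(x,y)\in\Pi}\big(x,x+a(y)\big)
\]
and
\[
U_a(t)=\int_0^t\exp\Big(\int_0^\infty(a(y)-v)_+\,dy\Big)\,dv .
\]
Define $a_0(y)=\ell_{\lceil y+y^{2/3}\rceil}$ and $a_m=a_0\one_{(m,\infty)}$. Almost surely $y_j+y_j^{2/3}\ge j$ for all large $j$, and then $a_0(y_j)\le\ell_j$. Hence, almost surely,
\begin{equation}\label{eq-inclusion}
K_\ell\subset\bigcup_mG_m,\qquad G_m:=G(\Pi,a_m).
\end{equation}
The sets $G_m$ are compact and increase with $m$.

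\begin{lemma}\label{lem-U}
If $0\le a\le a_0$ and $\int(a_0-a)\le C$, then $U_a(1/n)\asymp T_n$, with constants depending only on $\ell$ and $C$.
\end{lemma}

\begin{proof}
A change of variable gives $\int_1^ka_0(y)(1+\frac23y^{-1/3})\,dy\ge s_k-2$. Also $\int_1^\infty a_0(y)y^{-1/3}\,dy<\infty$ by Lemma~\ref{lem-basic}(ii). Thus $\int_0^ka\ge s_k-O(1)$. For $1/(k+1)\le v\le1/k$, it follows that
\[
\int(a-v)_+\ge\int_0^ka-kv\ge s_k-O(1).
\]
Summing over $k\ge n$ gives the lower bound.

For the upper bound, note that $\int(a-v)_+\le\sum_j(\ell_j-v)_+=\max_{k\ge0}(s_k-kv)$. Since $(s_k)$ increases, the exponential of this maximum is at most $v\sum_{k\ge0}e^{s_k-kv}$. Integrating, we get
\[
U_a(1/n)\le\sum_{k\ge0}\frac{e^{s_k}}{\max(n,k)^2}\le2T_n. \qedhere
\]
\end{proof}

\begin{lemma}\label{lem-count}
Suppose that $a\le1/4$, that $U=U_a$ is finite, and that $0<h\le\rho\le1/8$. Let $W$ be an arc of length $\rho$. Let $N(W)$ be the largest cardinality of a subset of $G(\Pi,a)\cap W$ with mutual distances at least $h$, and put $b=\lceil5U(\rho)/U(h)\rceil$. Then
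\[
\E N(W)\le\frac{2\rho}{U(h)},\qquad\PP\big(N(W)>jb\big)\le2^{-j}\frac{2\rho}{U(h)}\quad(j=0,1,\dots).
\]
\end{lemma}

\begin{proof}
Replacing $a$ by $a\one_{(0,Y)}$ can only increase $N(W)$, and the corresponding $U$ converges as $Y\to\infty$. So it suffices to prove the bounds when $a$ has bounded support, for every integer $b\ge4U(\rho)/U(h)$.

Since the arcs are short, we may work with the corresponding Poisson covering of the line and take $W=[0,\rho]$. Let $G$ be its uncovered set. Let $G^0\subset[0,\infty)$ be the set left uncovered by the intervals with positive left endpoint. With $p=\exp(-\int a)>0$, we have
\[
\PP(v\in G)=p,\qquad\PP(v\in G^0)=\exp\Big(-\int\min(a,v)\Big)=pU'(v).
\]

Put $z_1=\min(G\cap[0,\infty))$ and $z_{i+1}=\min(G\cap[z_i+h,\infty))$. Then $N(W)=\#\{i:z_i\le\rho\}$. If the intervals are revealed in the order of their left endpoints, each $z_i$ is a stopping time. Almost surely no interval starts at $z_i$, and no earlier interval extends beyond it. By the strong Markov property, $(G-z_i)\cap[0,\infty)$ is a copy of $G^0$ independent of the past.

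The intervals $[z_i,z_i+h)$ are disjoint, so
\[
pU(h)\,\E N(W)\le\E\big|G\cap[0,2\rho]\big|=2\rho p .
\]
This is the first bound. For the analogous count $N^0$ of $G^0\cap[0,\rho]$, the same argument gives $U(h)\,\E N^0\le U(2\rho)\le2U(\rho)$, as $U$ is concave. Thus $\PP(N^0>b)\le1/2$. Restarting at $z_{jb+1}$ shows that
\[
\PP\big(N(W)>(j+1)b\big)\le\tfrac12\,\PP\big(N(W)>jb\big),
\]
and the second bound follows by induction.
\end{proof}

\subsection{Interpolation by random Riesz products}

\begin{lemma}\label{lem-riesz}
Let $A_1,\dots,A_L\subset\T$ be measurable sets and let $n_0\ge1$ be an integer. Let $t_1,\dots,t_L$ be independent points of $\T$ with a common density $p$ such that $\widehat p(n)=0$ for $|n|\ge n_0$. Suppose that, for some $\delta\le1$,
\[
\sum_c\one_{A_c}*p\le\delta\qquad\text{and}\qquad n_0\max_c|A_c|\le\delta .
\]
For $\tau\ge1$ put
\[
\phi(n)=\max_c|\widehat{\one_{A_c}}(n)|+\Big(\frac1\tau\sum_c|\widehat{\one_{A_c}}(n)|^2\Big)^{1/2}.
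\]
Then there is a random real function $Q\in L^2(\T)$ such that $\E|\widehat Q(n)|\le2\phi(n)$ for all $n$, and
\[
\E\sum_c\int_{A_c+t_c}|Q-1|^2\lesssim\delta e^\tau\|\phi\|_{\ell^2}^2
\]
with an absolute constant.
\end{lemma}

\begin{proof}
Let $g_c(n)=\widehat{\one_{A_c}}(n)/\phi(n)$, with $0/0=0$. Then $|g_c|\le1$ and $\sum_c|g_c|^2\le\tau$. Define $Q=2\re Q^+$, where
\[
Q^+(x)=\sum_{n\ge n_0}2\phi(n)\prod_c\Big(1+\re\big(g_c(n)e^{-2\pi int_c}\big)\Big)e^{2\pi inx}.
\]
The factors in each product are non-negative, independent and of mean one. This proves the first assertion.

Expanding the products gives
\[
Q^+(x)=\sum_{\sigma\in\{-1,0,1\}^L}f_\sigma(x-\sigma\cdot t),
\]
where the deterministic function $f_\sigma$ has spectrum in $[n_0,\infty)$ and
\[
\widehat{f_\sigma}(n)=2\phi(n)\prod_{\sigma_c=1}\frac{g_c(n)}2\prod_{\sigma_c=-1}\frac{\overline{g_c(n)}}2\qquad(n\ge n_0).
\]
Write $|\sigma|$ for the number of non-zero coordinates of $\sigma$. Then
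\begin{equation}\label{eq-energy}
\sum_\sigma2^{|\sigma|}\|f_\sigma\|_2^2=4\sum_{n\ge n_0}\phi(n)^2\prod_c\big(1+|g_c(n)|^2\big)\le4e^\tau\|\phi\|_{\ell^2}^2 .
\end{equation}

For the $c$-th unit vector $\mathbf e_c$ we have $2\re f_{\mathbf e_c}=\one_{A_c}-S_c$, where $S_c$ is the partial Fourier sum of $\one_{A_c}$ over $|n|<n_0$. Hence, for almost every $y\in A_c$,
\begin{equation}\label{eq-error}
Q(y+t_c)-1=-S_c(y)+2\re\sum_{\sigma\ne\mathbf e_c}f_\sigma(y+t_c-\sigma\cdot t).
\end{equation}
Since $|S_c|\le2n_0|A_c|\le2\delta$, Parseval's identity gives
\[
\sum_c\int_{A_c}|S_c|^2\le4\delta^2\sum_c|A_c|\le4\delta^2\tau\|\phi\|_{\ell^2}^2 .
\]

Split the sum in \eqref{eq-error} into three parts according to the value of $\sigma_c$. Within each part, the terms are orthogonal in $L^2(A_c\times\Omega)$, where $\Omega$ is the probability space. Indeed, two distinct indices $\sigma,\sigma'$ of one part differ at some $d\ne c$. Then $|\sigma_dn-\sigma'_dn'|\ge n_0$ for all $n,n'\ge n_0$, so the average over $t_d$ vanishes. It therefore remains to bound $\sum_\sigma\sum_{c:\,\sigma\ne\mathbf e_c}E_{c,\sigma}$, where
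\[
E_{c,\sigma}=\E\int_{A_c}|f_\sigma(y+t_c-\sigma\cdot t)|^2\,dy .
\]

If $\sigma_c=0$, then $t_c$ is independent of $\sigma\cdot t$. Hence
\[
\sum_{c:\,\sigma_c=0}E_{c,\sigma}\le\E\int_\T|f_\sigma(x-\sigma\cdot t)|^2\sum_c(\one_{A_c}*p)(x)\,dx\le\delta\|f_\sigma\|_2^2 .
\]
If $\sigma_c\ne0$ and $\sigma\ne\mathbf e_c$, then $t_c-\sigma\cdot t$ is a non-trivial integer combination of the $t_d$. Its density is at most $\|p\|_\infty\le2n_0$, so $E_{c,\sigma}\le2\delta\|f_\sigma\|_2^2$.

The double sum is thus at most $\delta\sum_\sigma(1+2|\sigma|)\|f_\sigma\|_2^2$, and \eqref{eq-energy} finishes the proof.
\end{proof}

\subsection{The estimate at one scale}
Since $\ell$ may be very irregular, we work along selected scales. The following deterministic lemma is proved in Appendix~\ref{app-scales}.

\begin{lemma}\label{lem-scales}
There exist $\beta\in(0,1)$ and an infinite set $\mathcal M$ of integers with the following properties. For $M\in\mathcal M$ put
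\[
\theta=w(M),\qquad L=\lceil M^{7/8}\rceil,\qquad w_M(n)=\theta\max\Big(1,\frac M{1+|n|}\Big)^{\beta/2}.
\]
Then, uniformly in $M\in\mathcal M$:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $T_M\log M\gtrsim\theta^2$;
\item $T_L/T_M\lesssim\min(\theta^{-1/2},M^{\beta/8})$;
\item $w(n)\lesssim w_M(n)$ for all $n\in\Z$, and $\theta^2M^\beta\to\infty$.
\end{enumerate}
\end{lemma}

For a distribution $\nu$ put $\|\nu\|_M=\sup_n|\widehat\nu(n)|/w_M(n)$. By (c), $w_M(n)\to\infty$ for each fixed $n$, and so
\begin{equation}\label{eq-small}
\widehat\nu=o(w)\quad\Longrightarrow\quad\|\nu\|_M\to0\ \text{ along }\mathcal M .
\end{equation}
Fix $\chi\in C^\infty(\T)$ which vanishes on $[-1/4,1/4]$ and has integral $1$.

\begin{proposition}\label{prop-scale}
Fix $\varepsilon\in(0,1)$, and fix $m$ such that $a_m\le1/4$. There is a constant $C$ such that, for every large $M\in\mathcal M$, the following holds with probability at least $1-\varepsilon$. For some integer $q\in[M^{1/4},2M^{1/2}]$, the function $\psi(x)=\chi(Lx)\chi(qx)$ satisfies
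\[
|\langle\nu,\psi\rangle|\le C\|\nu\|_M\quad\text{for every distribution $\nu$ supported on $G_m$.}
\]
\end{proposition}

\begin{proof}
Constants may now depend on $m$ and $\varepsilon$, but not on $M$ or $\nu$. Put
\[
h=\frac1M,\qquad\rho=\frac1L,\qquad r=\frac{\rho}{(\log M)^2},
\]
\[
\gamma=\frac{1-\beta}{24},\qquad n_0=\lceil M^{7/8+\gamma}\rceil,\qquad\tau=\gamma\log M .
\]
The \emph{windows} are the arcs $W_c=[(c-1)\rho,c\rho)$, $1\le c\le L$.

\medskip\noindent\emph{Step 1: independent translations.}
Let $\zeta_1,\dots,\zeta_L$ be independent of each other and of $\Pi$, with a fixed Schwartz density on $\mathbb R$ whose Fourier transform is supported in $[-1,1]$. Put $t_c=\zeta_c/n_0$. The density $p$ of $t_c$ modulo $1$ satisfies $\widehat p(n)=0$ for $|n|\ge n_0$, and
\begin{equation}\label{eq-p}
p(x)\lesssim n_0\big(1+n_0\operatorname{dist}(x,\Z)\big)^{-2}.
\end{equation}
Also $\PP(\max_c|t_c|>r)\to0$, because $n_0r$ exceeds a fixed positive power of $M$.

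We construct a new configuration $\Pi'$ by moving each point $(x,y)\in\Pi$.
\begin{itemize}
\item If $y\le1/r$, move it to $(x+r,y)$.
\item If $y>1/r$ and $x\in W_c$, move it to $(x-t_c,y)$, the subtraction being cyclic inside $W_c$.
\end{itemize}
For each fixed $t$ this map preserves Lebesgue measure. Hence $\Pi'$ has the law of $\Pi$ and is independent of $t$.

Let $a(y)=(a_m(y)-2r)_+$ for $y\le1/r$ and $a(y)=a_m(y)$ for $y>1/r$. Put $G'=G(\Pi',a)$. We claim that, for large $M$,
\begin{equation}\label{eq-shift}
|t_c|\le r,\quad x\in G_m\cap(\text{closed middle half of }W_c)\quad\Longrightarrow\quad x-t_c\in G'.
\end{equation}
Indeed, an arc with $y\le1/r$ has been shortened by $r$ at both ends. If the shortened arc contains $x-t_c$, then the original arc contains $x$. An arc with $y>1/r$ has length at most $r\log M=o(\rho)$, by Lemma~\ref{lem-basic}(ii). If it contains $x-t_c$, then it starts far from the ends of $W_c$ and is the ordinary translate by $-t_c$ of an original arc. Again the original arc contains $x$. Both cases contradict $x\in G_m$.

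\medskip\noindent\emph{Step 2: removal of the crowded windows.}
Let $N_c=N(W_c)$ and $b$ be as in Lemma~\ref{lem-count}, applied to $G'$. Since $\int(a_0-a)\le m+2$, Lemmas~\ref{lem-U} and~\ref{lem-scales} give
\[
\frac2{U_a(h)}\le C_1\theta^{-2}\log M,\qquad b\lesssim\min(\theta^{-1/2},M^{\beta/8}).
\]
Let $j$ be the least positive integer with $2^{-j}C_1\theta^{-2}\le\varepsilon/36$, and put $B=jb$. As $M^{-\beta}\le\theta^2\lesssim1$, we have $j\lesssim\min(\theta^{-1/2},\log M)$. Thus
\begin{equation}\label{eq-B}
B\lesssim\min\big(\theta^{-1},M^{\beta/8}\log M\big).
\end{equation}
Call $W_c$ \emph{crowded} if $N_c>B$. By Lemma~\ref{lem-count} and Markov's inequality, with probability at least $1-\varepsilon/2$,
\begin{equation}\label{eq-good}
\#\{\text{crowded windows}\}\le\tfrac19\log M\qquad\text{and}\qquad\sum_cN_c\lesssim\theta^{-2}\log M .
\end{equation}
From now on we condition on a configuration $\Pi'$ satisfying \eqref{eq-good}.

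By Dirichlet's theorem, there is a positive integer $q_1\le8^{(\log M)/9}\le M^{1/4}$ such that $q=q_1\lceil M^{1/4}\rceil$ satisfies $\operatorname{dist}(qx,\Z)\le1/8$ at the left endpoint $x$ of every crowded window. Take the least such $q_1$. For large $M$ we have $q\rho\le1/8$, so $\chi(qx)$ vanishes on all crowded windows.

Thus $\psi$ depends only on $\Pi'$, and it is supported in the closed middle halves of the windows that are not crowded. Moreover $\|\widehat\psi\|_{\ell^1}\le\|\widehat\chi\|_{\ell^1}^2$.

\medskip\noindent\emph{Step 3: the interpolating function.}
If $W_c$ is crowded, put $A_c=\emptyset$. Otherwise, let $A_c$ be the closed $h$-neighbourhood of $G'\cap W_c$. It is a union of at most $N_c\le B$ intervals, each of length at most $3h$. Hence
\[
|A_c|\le3hN_c,\qquad|\widehat{\one_{A_c}}(n)|\le B\min(3h,1/|n|).
\]
By Parseval's identity, \eqref{eq-B} and \eqref{eq-good}, the function $\phi$ of Lemma~\ref{lem-riesz} satisfies
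\begin{equation}\label{eq-phi}
\|\phi\|_{\ell^2}^2\lesssim B^2h+\frac h\tau\sum_cN_c\lesssim\frac1{M\theta^2}.
\end{equation}
By \eqref{eq-p} and $n_0\rho\ge1$, the hypotheses of that lemma hold with
\[
\delta\asymp n_0hB\lesssim M^{-2\gamma}\log M .
\]
In particular $\delta e^\tau\le1$ for large $M$. Let $Q$ be the function provided by the lemma, and put $A=\bigcup_c(A_c+t_c)$.

Fix a smooth probability density $\varrho$ supported in $[-1,1]$, and put $\varrho_h=h^{-1}\varrho(\cdot/h)$. Define
\[
v(n)=|\widehat\varrho(nh)|\sum_k|\widehat\psi(k)|\,w_M(n-k).
\]
This sequence depends only on $\Pi'$. We have $w_M\le\theta+w_M\one_{\{|n|<M\}}$, and the last term has $\ell^2$-norm $\lesssim\theta\sqrt M$ because $\beta<1$. Also $\sum_n|\widehat\varrho(nh)|^2\lesssim M$. Hence $\|v\|_{\ell^2}\lesssim\theta\sqrt M$, and \eqref{eq-phi} gives
\[
\|\phi\|_{\ell^2}\|v\|_{\ell^2}\lesssim1 .
\]
By Lemma~\ref{lem-riesz}, Cauchy--Schwarz and Markov's inequality, with conditional probability at least $1-\varepsilon/2$,
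\begin{equation}\label{eq-Q}
\max_c|t_c|\le r,\qquad\sum_n|\widehat Q(n)|\,v(n)\lesssim1,\qquad\|v\|_{\ell^2}\|Q-1\|_{L^2(A)}\lesssim1 .
\end{equation}

\medskip\noindent\emph{Step 4: duality.}
Assume \eqref{eq-Q}, and let $\nu$ be any distribution supported on $G_m$ with $\|\nu\|_M<\infty$. The smooth function $u=(\psi\nu)*\varrho_h$ vanishes off $A$, by Step~2 and \eqref{eq-shift}. It also satisfies $|\widehat u|\le\|\nu\|_M\,v$. Therefore
\begin{align*}
|\langle\nu,\psi\rangle|=\Big|\int_\T u\Big|&\le\Big|\int_\T uQ\Big|+\int_A|u|\,|Q-1|\\
&\le\|\nu\|_M\Big(\sum_n|\widehat Q(n)|\,v(n)+\|v\|_{\ell^2}\|Q-1\|_{L^2(A)}\Big)\lesssim\|\nu\|_M. \qedhere
\end{align*}
\end{proof}

\subsection{Conclusion}
\begin{proof}[Proof of Theorem~\ref{thm-lower}]
Fix $m$ and $\varepsilon$ as in Proposition~\ref{prop-scale}. By Fatou's lemma, with probability at least $1-\varepsilon$ its conclusion holds for infinitely many $M\in\mathcal M$. On this event, let $\nu$ be supported on $G_m$ with $\widehat\nu=o(w)$. By \eqref{eq-small}, $\langle\nu,\psi\rangle\to0$ along these $M$.

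On the other hand,
\[
\langle\nu,\psi\rangle=\sum_{j,j'\in\Z}\widehat\chi(j)\widehat\chi(j')\,\widehat\nu(-jL-j'q)\longrightarrow\widehat\nu(0)
\]
by dominated convergence. Indeed, $q\to\infty$, $L/q\to\infty$, and $\widehat\nu$ vanishes at infinity since $w$ is bounded. So $\widehat\nu(0)=0$. Applying this to $e^{-2\pi ikx}\nu$, which is allowed by Lemma~\ref{lem-basic}(v), we get $\nu=0$.

As $\varepsilon$ is arbitrary, almost surely none of the sets $G_m$ supports a non-zero distribution with coefficients $o(w)$.

Now suppose that $\nu\ne0$ is supported on $K_\ell$ and $\widehat\nu=o(w)$. By \eqref{eq-inclusion} and Baire's theorem, there are an open arc $O$ and an integer $m$ with $\emptyset\ne O\cap\supp\nu\subset G_m$. Choose a smooth $\varphi$ supported in $O$ with $\varphi\nu\ne0$. Then $\varphi\nu$ is supported on $G_m$, and its coefficients are $o(w)$ by Lemma~\ref{lem-basic}(v). This is a contradiction.
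\end{proof}

\section{Proof of Theorem~\ref{thm-dich}}

Part (i) is contained in Theorem~\ref{thm-upper}.

In part (ii) we have $w\equiv1$, and $D_\ell=1$ by Lemma~\ref{lem-basic}(iii). By Theorem~\ref{thm-lower}, almost surely none of the compact sets $C_m$ supports a non-zero distribution whose coefficients tend to zero.

We use two classical facts \cite{KL87}. A closed set is a set of uniqueness if and only if it supports no such distribution. A countable union of closed sets of uniqueness is a set of uniqueness (Bari's theorem). Hence $K_\ell=\bigcup_mC_m$ is a set of uniqueness.

Finally, let $\nu$ be a Rajchman measure. Approximating $\one_{C_m}$ by trigonometric polynomials in $L^1(|\nu|)$ shows that $\one_{C_m}\nu$ is Rajchman, and therefore zero. Thus $|\nu|(K_\ell)=0$. The assertion about $\mu_\RC$ follows, since $\mu_\RC$ is supported on $C_1$ and $\E\mu_\RC(\T)=1$. \qed

\appendix
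\section*{Appendix}
\renewcommand{\thesubsection}{\Alph{subsection}}
\setcounter{subsection}{0}

\subsection{Proof of Lemma~\ref{lem-scales}}\label{app-scales}
Write $\Theta_n=T_n\log n$ for $n\ge2$, and note that $T_L/T_M\asymp\Theta_L/\Theta_M$.

Suppose first that $\Theta_n\not\to0$, so that $w\equiv1$. There are $c>0$ and infinitely many $M$ with $\Theta_M\ge c\max_{2\le n\le M}\Theta_n$. Indeed, take the record values if $(\Theta_n)$ is unbounded, and the values above half of its upper limit otherwise. These $M$ satisfy (a)--(c) with $\beta=1/2$.

Suppose now that $\Theta_n\to0$, so that $\theta^2=\Theta_M$ and (a) is trivial. Put $g(n)=\log(C_0/\Theta_n)$ with $C_0=e\max_n\Theta_n$. Then $g\ge1$ and $g(n)\to\infty$. By Lemma~\ref{lem-basic}(iii),
\[
\liminf_{n\to\infty}\frac{g(n)}{\log n}=1-D_\ell<1 .
\]
Choose $\beta_0\in(1-D_\ell,1)$ and $\eta\in(0,1)$ with $\beta:=(1+\eta)\beta_0<1$. There are arbitrarily large $M_1$ such that
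\[
g(M_1)\le\beta_0\log M_1\qquad\text{and}\qquad g(n)\ge g(M_1)\ \text{ for all }n\ge M_1 .
\]
To get one, take an integer with the first property and move to a minimizer of $g$ on its right.

Let $M$ minimize $g(n)/(\log n)^{1+\eta}$ over $2\le n\le M_1$. The minimum tends to $0$ as $M_1\to\infty$, so $M\to\infty$. Minimality gives $g(M)\le\beta_0\log M$, and $g(n)\ge g(M)$ for all $n\ge M$. For $2\le n\le M$ it gives
\[
g(M)-g(n)\le g(M)\Big(1-\Big(\frac{\log n}{\log M}\Big)^{1+\eta}\Big)\le(1+\eta)\frac{g(M)}{\log M}\log\frac Mn\le\beta\log\frac Mn .
\]
Thus $\Theta_n\le\theta^2\max(1,M/n)^\beta$ for all $n\ge2$, and $\theta^2M^\beta\gtrsim M^{\beta-\beta_0}$. This proves (c).

Taking $n=L$ in the last display, we find $g(M)-g(L)\le\min\big(g(M)/4,(\beta/8)\log M\big)$. Since $e^{g(M)/4}\asymp\theta^{-1/2}$, this proves (b). \qed

\subsection{Proof of Remark~\ref{rem-zero}}\label{app-zero}
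Here $P_k\asymp\log(k+2)$ and $T_n\asymp(\log n)/n$. The set $F_{k-1}$ has at most $k$ components, so
\[
\PP(J_k\ne\emptyset\mid\F_{k-1})\le|F_{k-1}|+k\ell_k\lesssim Z/P_k .
\]
Take $\lambda=(n\log n)^{1/2}$ in \eqref{eq-tail}. For large $n$ and all $k$, we have $\lambda|\xi_k|\le\lambda P_k\min(\ell_k,1/n)\le1$. Splitting the sum at $k=n/\log n$, we obtain
\[
V_n\lesssim Z\lambda^2\sum_kP_k\min(\ell_k,1/n)^2\lesssim Z\lambda^2/n=Z\log n .
\]
By the Borel--Cantelli lemma, $|\widehat{\mu_\RC}(n)|^2=O((\log n)/n)$ almost surely. \qed

\end{document}
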